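\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\graph}{graph}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hk}{\mathcal{H}^k}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mv}{\mu_V}
\newcommand{\dmv}{\,d\mu_V}
\newcommand{\res}{\mathbin{\llcorner}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Boundary regularity without boundary monotonicity]{Allard-type regularity at $C^{1,\alpha}$ boundaries without boundary monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

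\begin{abstract}
We give a short proof of the Allard--Bourni regularity theorem for rectifiable $k$-varifolds with a $C^{1,\alpha}$ boundary and mean curvature in $L^p$, $p>k$. It covers all codimensions and real multiplicities, and gives the exponent $\min\{\alpha,1-k/p\}$. Only the interior theory of varifolds is quoted. The proof needs no monotonicity formula or Lipschitz approximation at the boundary, and no Whitney partition.
\end{abstract}
\maketitle

\section{Introduction}

Allard's theorem of 1972 \cite{al1} deduces the regularity of a $k$-varifold from bounds on its mass and first variation. For a submanifold of the unit ball passing through the origin, it says that if the area is close to that of a disc and the mean curvature is small in $L^p$, $p>k$, then near the origin the submanifold is a graph with $C^{1,1-k/p}$ estimates. In 1975 Allard \cite{al2} proved the counterpart at a $C^{1,1}$ boundary $\Gamma$, with a half-disc in place of the disc. Bourni \cite{B} extended this to boundaries of class $C^{1,\alpha}$. Our aim is to give a simpler proof of her theorem, which is Theorem~\ref{main} below.

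The proof in \cite{B} rests on monotonicity at the boundary. A Whitney partition is used to regularize the distance to $\Gamma$. A monotonicity inequality for tubes then shows that the first variation is a measure across $\Gamma$, with singular part normal to $\Gamma$, and this leads to monotonicity formulae for balls and to density bounds. A second Whitney partition gives a height-tilt estimate. For compactness, regularity away from $\Gamma$, Lipschitz approximation and excess decay, the arguments of \cite[Section 4]{al2} are invoked.

We use instead the vertical displacement $Z$ from the graph $\Gamma$. This vector field is $C^1$, vanishes on $\Gamma$, and is $C^1$-close to an orthogonal projection. Three observations make these properties sufficient.
\begin{enumerate}
\item Testing the first variation with $Z$ gives a lower mass bound up to $\Gamma$ (Lemma~\ref{lower}). So we can pass at once to a limit in which the boundary is flat and the mean curvature is zero. Vector fields that do not vanish on the boundary are used only in that limit.
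\item The multiplicity can be measured with a weight supported \emph{away} from $\Gamma$. From one scale to the next it changes by at most a multiple of the excess (Lemma~\ref{drift}), and these changes are summable. This replaces boundary monotonicity in the iteration.
\item Since the varifold lies on one side of $\Gamma$, its height satisfies a Hardy inequality (Lemma~\ref{hardy}). This shows both that the height-excess does not concentrate at $\Gamma$ and that the blow-up has zero boundary values. It replaces the Lipschitz approximation.
\end{enumerate}
As in \cite{al2,B}, the interior theory is taken as known. No result of those two papers is used. The first variation and monotonicity formulae of \cite{B} hold without any smallness of the mass and have other uses; we bypass them and do not reprove them.

The general scheme (compactness, a height-tilt estimate, decay by harmonic blow-up) is that of \cite{al1,al2}. Lemma~\ref{reflection} is Allard's reflection principle \cite[Section 3]{al2}, proved by the flat case of his tube estimate. Blowing up with interior regularity off an axis and a non-concentration estimate near it follows Simon \cite{cyl}; see also Hardt and Simon \cite{HS}. For integral varifolds in the interior, multiplicity one is propagated across scales without monotonicity in \cite{DFT}; Lemma~\ref{drift} is what allows real multiplicities here. Among other related works, \cite{DGS} gives a short proof of the interior theorem for bounded mean curvature, and \cite[Section 4]{DDHM} a short proof of boundary monotonicity for $C^3$ boundaries, assuming stationarity under tangential fields. Gasparetto \cite{G} proves $C^{1,\beta}$ regularity, for some small $\beta$, for integral Brakke flows with $C^{1,\alpha}$ boundary; there a bound on the first variation along $\Gamma$ is part of the definition.

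Section~\ref{prelim} contains the setting and the interior results that we quote. In Section~\ref{fv} we prove five lemmas, each based on one test field. The theorem is stated and proved in Section~\ref{reg}.

\section{Notation and Preliminaries}\label{prelim}

Fix integers $n\ge1$, $k\ge2$ and numbers $\alpha\in(0,1]$, $p\in(k,\infty)$, and put
\[\gamma=\min\{\alpha,1-k/p\}\in(0,1).\]
Open balls in $\R^{n+k}$ are written $B_r(x)$, with $B_r=B_r(0)$, and $\omega_k$ is the volume of the unit ball of $\R^k$. A \emph{plane} is a linear subspace. We identify it with its orthogonal projection, and use the Hilbert--Schmidt norm for matrices. If $L$ is a $(k-1)$-plane, a \emph{half-plane along $L$} is a set $P=L+[0,\infty)u$ with $u\in L^\perp$, $|u|=1$. Constants $C$ depend on $n,k,p,\alpha$ and on any parameters shown as subscripts.

For a rectifiable $k$-varifold $V=\mathbf v(M,\theta)$ with weight $\mv=\theta\,\Hk\res M$ we write $S=S(x)=T_xM$. The image of $V$ under $x\mapsto(x-b)/r$, restricted to $B_1$, is denoted by $V_{b,r}$. The \emph{height-excess} with respect to a $k$-plane $T$ is
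\[E(V,T)=\Big(\int_{B_1}|T^\perp x|^2\dmv\Big)^{1/2}.\]

The hypotheses of \cite{B}, where the boundary is called $B$, are the following.

\begin{definition}
Let $Y=\R^{k-1}\times\{0\}$. We write $(V,\Gamma)\in\B(\delta,\eta)$ if (a)--(c) hold.
\begin{itemize}
\item[(a)] $\Gamma$ is a closed $(k-1)$-dimensional $C^{1,\alpha}$ submanifold with $0\in\Gamma$ and $T_0\Gamma=Y$. The set $\Gamma\cap B_4$ is a graph over $Y$, and the normal spaces $N_b=(T_b\Gamma)^\perp$ satisfy
\[|N_b(b'-b)|\le\eta|b'-b|^{1+\alpha},\qquad|N_{b'}-N_b|\le\eta|b'-b|^\alpha\qquad(b,b'\in\Gamma\cap B_4).\]
\item[(b)] $V$ is a rectifiable $k$-varifold in $B_1$ with $0\in\spt V$, $\theta\ge1$ a.e., and $\mv(B_1)\le\frac{1+\delta}2\omega_k$.
\item[(c)] There is a vector field $H$ with $\|H\|_{L^p(\mv)}\le\eta$ such that
\begin{equation}\label{first}
\int\dvg_MX\dmv=-\int X\cdot H\dmv
\end{equation}
for all $X\in C^1_c(B_1,\R^{n+k})$ that vanish on $\Gamma$.
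\end{itemize}
\end{definition}

Most of the proof uses only the following weaker structure.

\begin{definition}
Let $L$ be a $(k-1)$-plane and $0\le\eta\le\frac14$. A rectifiable $k$-varifold $V$ in $B_1$ belongs to $\A(L,\eta)$ if $\theta\ge1$ a.e., $\mv(B_1)\le2\omega_k$, and there are $Z\in C^1(B_1,L^\perp)$ and $H$ with
\[Z(0)=0,\qquad|DZ-L^\perp|\le\eta,\qquad\mv(\{Z=0\})=0,\qquad\|H\|_{L^p(\mv)}\le\eta,\]
such that \eqref{first} holds for all $X\in C^1_c(B_1,\R^{n+k})$ that vanish on $\{Z=0\}$.
\end{definition}

Since $\tr(SL^\perp)=k-\tr(SL)\ge1$, any such $Z$ satisfies
\begin{equation}\label{Z}
|Z(x)-L^\perp x|\le\eta|x|,\qquad\dvg_MZ\ge1-C\eta.
\end{equation}

\begin{lemma}[rescaling]\label{rescale}
Let $(V,\Gamma)\in\B(\delta,\eta)$ with $\eta$ small. If $b\in\Gamma$, $B_r(b)\subset B_1$ and $\mv(B_r(b))\le2\omega_kr^k$, then $V_{b,r}\in\A(T_b\Gamma,C_0\eta r^\gamma)$, where $C_0=C_0(n,k)$.
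\end{lemma}

\begin{proof}
By (a), $\Gamma\cap B_1$ is the zero set of $F(x)=Y^\perp x-\varphi(Yx)$, where $\varphi:Y\cap B_1\to Y^\perp$ satisfies $[D\varphi]_\alpha\le C\eta$. Put $Z(x)=r^{-1}N_bF(b+rx)$. As $N_b$ is injective on $Y^\perp$, the zero set of $Z$ is the rescaled boundary, which is $\Hk$-null. The image of $I-DF(b)$ is $T_b\Gamma$, so $N_bDF(b)=N_b$ and
\[|DZ(x)-N_b|\le|DF(b+rx)-DF(b)|\le C\eta r^\alpha.\]
The mean curvature of $V_{b,r}$ has $L^p$ norm at most $\eta r^{1-k/p}$.
\end{proof}

\subsection*{The interior theory}
We quote five standard facts from \cite{al1}, with references to \cite{LS}. They concern rectifiable $k$-varifolds in an open set $U$ that have $\theta\ge1$ a.e.\ and satisfy \eqref{first} for \emph{all} $X\in C^1_c(U,\R^{n+k})$. The constants $\delta_0,\beta\in(0,1)$ depend on $n,k,p$.

\begin{itemize}
\item[(I1)] \emph{Lower bound} \cite[\S17]{LS}. If $x\in\spt V$, $B_s(x)\subset U$ and $s^{1-k/p}\|H\|_{L^p}\le\delta_0$, then $\mv(B_s(x))\ge\frac12\omega_ks^k$.
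\item[(I2)] \emph{Compactness} \cite[Theorem 42.7]{LS}. A varifold limit of such $V_j$, with bounded masses and $\|H_j\|_{L^p}\to0$, is stationary and rectifiable, with $\theta\ge1$ a.e.
\item[(I3)] \emph{Constancy} \cite[Theorem 41.1]{LS}. If $V$ is stationary and supported in a $k$-plane $T$, then its multiplicity is constant (possibly zero) on each component of $T\cap U$.
\item[(I4)] \emph{Rigidity} \cite[5.3]{al1}. If $V$ is stationary in $B_1$, $0\in\spt V$ and $\mv(B_1)\le\omega_k$, then $V$ is supported in a $k$-plane. (Equality holds in the interior monotonicity formula, so $V$ is a cone, and it is regular at the vertex by \cite[Theorem 24.2]{LS}.)
\item[(I5)] \emph{Regularity} \cite[Theorem 23.1 and \S24]{LS}. Let $x\in\spt V$, $B_s(x)\subset U$ and $\mv(B_s(x))\le(1+\delta_0)\omega_ks^k$. Suppose that, for some $k$-plane $T$,
\[\mathbf e:=\Big(s^{-k}\int_{B_s(x)}|S-T|^2\dmv\Big)^{1/2}+s^{1-k/p}\|H\|_{L^p}\le\delta_0.\]
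Then $\spt V$ coincides in $B_{\beta s}(x)$ with $x+\graph f$, where $f:T\cap B_{\beta s}\to T^\perp$, $f(0)=0$, and $\sup|Df|+s^{1-k/p}[Df]_{1-k/p}\le C\mathbf e$. In particular $s^\gamma[Df]_\gamma\le C\mathbf e$.
\end{itemize}

\section{First Variation and Mass Bounds}\label{fv}

In this section $L$ is a fixed $(k-1)$-plane. We first extend (I1) to balls that meet the boundary.

\begin{lemma}[lower mass bound]\label{lower}
There is $c_0=c_0(n,k,p)>0$ such that, if $V\in\A(L,c_0)$, $x\in\spt V$ and $B_r(x)\subset B_1$, then $\mv(B_r(x))\ge c_0r^k$.
\end{lemma}

\begin{proof}
Points with $Z\ne0$ are dense in $\spt V$, so we may assume $Z(x)\ne0$. Suppose that $\mv(B_r(x))\le c_0r^k$. For $y\in\spt V\cap B_{r/2}(x)$, apply (I1) with $s=\min\{r/2,\dist(y,\{Z=0\})\}$. This gives $s\le Cc_0^{1/k}r$. If $c_0$ is small it follows that $s<r/2$, and hence $|Z(y)|\le Cc_0^{1/k}r$.

Test \eqref{first} with $\zeta Z$, where $\zeta$ is a cutoff function between $B_{r/4}(x)$ and $B_{r/2}(x)$. By \eqref{Z} and H\"older's inequality,
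\[\tfrac12\mv(B_{r/4}(x))\le Cc_0^{1/k}\Big(\mv(B_r(x))+r\int_{B_r(x)}|H|\dmv\Big)\le Cc_0^{1+1/k}r^k.\]
For small $c_0$ we get $\mv(B_{r/4}(x))\le c_0(r/4)^k$. By induction the same holds for all the radii $4^{-i}r$. Since $Z(x)\ne0$, this contradicts (I1) when $c_0<\omega_k/2$.
\end{proof}

Next we consider limits in which the boundary becomes flat. Let $\sigma=L-L^\perp$ be the reflection in $L$. Fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[1,\infty)$.

\begin{lemma}[reflection]\label{reflection}
Let $V_j\in\A(L,\eta_j)$ with $\eta_j\to0$. A subsequence converges in $B_1$ to a rectifiable varifold $V$ with $\theta\ge1$ a.e.\ and $\mv(L)=0$, which is stationary in $B_1\setminus L$. Moreover, $V+\sigma_\sharp V$ is stationary in $B_1$.
\end{lemma}

\begin{proof}
The masses are bounded, so a subsequence converges to a general varifold $V$. Write $z=L^\perp x$. Fix $t>0$ and put $h=(t^2+|Z_j|^2)^{1/2}$. For every $k$-plane $S$,
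\[\dvg_S\frac{Z_j}h=\frac{\dvg_SZ_j}h-\frac{Z_j\cdot DZ_j(SZ_j)}{h^3}\ge\frac{t^2+|S^\perp Z_j|^2}{h^3}-\frac{C\eta_j}t.\]
Test \eqref{first} with $\zeta Z_j/h$, where $\zeta$ is a cutoff function equal to $1$ on a compact set $K\subset B_1$. Since $|Z_j/h|\le1$ and $Z_j\to z$ uniformly, letting $j\to\infty$ gives
\[\int\zeta\,\frac{t^2+|S^\perp z|^2}{(t^2+|z|^2)^{3/2}}\,dV(x,S)\le C_K.\]
Hence $K_t=K\cap\{|z|\le t\}$ satisfies $\mv(K_t)\le C_Kt$, and so $\mv(L)=0$. The sets $\{Z_j=0\}$ lie in $\{|z|\le\eta_j\}$, so (I2) applies away from $L$ and proves the first assertion. By Fatou's lemma, $|S^\perp z|^2/|z|^3$ is integrable on $K$. Therefore, as $t\to0$,
\begin{equation}\label{tube}
\int_{K_t}\frac{|S^\perp z|}{|z|}\dmv\le\big(t\,\mv(K_t)\big)^{1/2}\Big(\int_{K_t}\frac{|S^\perp z|^2}{|z|^3}\dmv\Big)^{1/2}=o(t).
\end{equation}

The first variation of $V+\sigma_\sharp V$ along $X_0\in C^1_c(B_1,\R^{n+k})$ equals that of $V$ along $X=X_0+\sigma X_0\circ\sigma$. On $L$ we have $L^\perp X=0$. Thus $|z\cdot X|\le C_X|z|^2$ and $|Sz\cdot X|\le C_X(|z|^2+|S^\perp z|)$. Take $K=\spt X$. As $V$ is stationary along $\chi(|z|/t)X$,
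\[\Big|\int\chi(|z|/t)\dvg_MX\dmv\Big|\le\frac{C_X}t\int_{K_t}\Big(|z|+\frac{|S^\perp z|}{|z|}\Big)\dmv.\]
Letting $t\to0$ and using \eqref{tube}, we obtain $\int\dvg_MX\dmv=0$.
\end{proof}

\subsection*{Estimates in terms of the height-excess}
For the rest of this section, $V\in\A(L,\eta)$ and $T\supset L$ is a $k$-plane. We abbreviate
\[E=E(V,T),\qquad\tau=|S-T|,\qquad w=T^\perp Z.\]
The field $w$ is the height over $T$, corrected so as to vanish on the boundary. We have
\begin{equation}\label{w}
|w-T^\perp x|\le\eta,\qquad|Dw-T^\perp|\le\eta,\qquad\tr(ST^\perp)=|ST^\perp|^2=\tfrac12\tau^2.
\end{equation}
Also $\int|H|^2\dmv\le C\eta^2$, because $p>2$.

\begin{lemma}[height-tilt estimate]\label{tilt}
For $r<1$ we have $\int_{B_r}\tau^2\dmv\le C_r(E^2+\eta^2)$.
\end{lemma}

\begin{proof}
By \eqref{w}, $|Sw|\le\tau|w|$ and
\[\dvg_Mw=\tr(ST^\perp)+\tr\big(ST^\perp(DZ-L^\perp)\big)\ge\tfrac12\tau^2-\eta\tau.\]
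Testing \eqref{first} with $\zeta^2w$, for a cutoff function $\zeta$ between $B_r$ and $B_1$, gives
\[\tfrac12\int\zeta^2\tau^2\dmv\le\int\big(\zeta^2\eta\tau+2\zeta\tau|D\zeta||w|+\zeta^2|w||H|\big)\dmv.\]
Now apply Young's inequality.
\end{proof}

\begin{lemma}[Hardy-type estimate]\label{hardy}
Let $P=L+[0,\infty)u\subset T$ be a half-plane along $L$, and let $0<t\le1$ with $\eta\le t$. If $\spt V\cap B_{3/4}$ lies within distance $t$ of $P$, then
\[\int_{B_{1/2}\cap\{x\cdot u<t\}}|T^\perp x|^2\dmv\le C(t^2E^2+\eta^2).\]
\end{lemma}

\begin{proof}
Put $\ell=x\cdot u+3t$ and $q=|w|/\ell$. On $\spt V\cap B_{3/4}$ we have $\ell\ge2t\ge|w|$, so $0\le q\le1$. Since $u\in T$, we also have $|Su|^2\ge1-\tau^2$ and $|Dw(Su)|\le\tau+\eta$. Hence
\[\dvg_M\frac{|w|^2u}\ell=-q^2|Su|^2+\frac{2w\cdot Dw(Su)}\ell\le-q^2+\tau^2+2q(\tau+\eta).\]
Let $\zeta$ be a cutoff function between $B_{1/2}$ and $B_{3/4}$, and test \eqref{first} with $\zeta^2\chi(\ell/t)|w|^2u/\ell$. The factor $\chi(\ell/t)$ only serves to make the field $C^1$, and equals $1$ near $\spt V\cap B_{3/4}$. We obtain
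\[\int\zeta^2q^2\dmv\le\int\zeta^2\tau^2\dmv+\int\zeta q\big(2\zeta(\tau+\eta)+2|D\zeta||w|+\zeta|w||H|\big)\dmv.\]
As $|w|\le2$, Young's inequality and Lemma~\ref{tilt} give $\int_{B_{1/2}}q^2\dmv\le C(E^2+\eta^2)$. To conclude, note that $|T^\perp x|\le4tq+\eta$ where $x\cdot u<t$.
\end{proof}

We come to the substitute for monotonicity. Put
\[\phi_L(x)=g(|x|,|L^\perp x|),\qquad m_L(V)=\int\phi_L\dmv,\]
where $g\ge0$ is a fixed $C^1$ function with compact support in $(\frac14,\frac12)^2$. We choose $g$ so that $\int_P\phi_L\,d\Hk=1$ for half-planes $P$ along $L$; by symmetry this integral depends on neither $P$ nor $L$.

\begin{lemma}[change of multiplicity]\label{drift}
If $0<\lambda\le r\le1$, then
\[|m_L(V_{0,r})-m_L(V)|\le C_\lambda(E+\eta).\]
\end{lemma}

\begin{proof}
On the support of $\phi_L(x/r)$ we have $|L^\perp x|>|x|/2$, so $Z\ne0$ there by \eqref{Z}. We may therefore test \eqref{first} with $\phi_L(x/r)x$. With $\phi_L$ and $D\phi_L$ evaluated at $x/r$, this gives
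\begin{align*}
\frac d{dr}m_L(V_{0,r})&=-r^{-k-1}\int\big(k\phi_L+r^{-1}x\cdot D\phi_L\big)\dmv\\
&=r^{-k-1}\int\big(\phi_L\,x\cdot H-r^{-1}S^\perp x\cdot D\phi_L\big)\dmv.
\end{align*}
The integrand is supported in $B_{1/2}$, and $|S^\perp x|\le|T^\perp x|+\tau$. By Lemma~\ref{tilt}, the derivative is at most $C_\lambda(E+\eta)$ in absolute value on $[\lambda,1]$.
\end{proof}

\section{Boundary Regularity Theorem}\label{reg}

\begin{theorem}[Allard \cite{al2}, Bourni \cite{B}]\label{main}
Given $\eps\in(0,1)$, there are $\delta>0$ and $c<\infty$, depending only on $n,k,p,\alpha,\eps$, such that the following holds. Let $0\le\eta\le\delta$ and $(V,\Gamma)\in\B(\delta,\eta)$, and put $\Sigma=\spt V\cap(B_{1-\eps}\setminus\Gamma)$. Then there is a unit vector $u\in Y^\perp$ such that, with $T=Y+\R u$,
\begin{itemize}
\item[(i)] the half-plane $Y+[0,\infty)u$ is the unique tangent cone of $\spt V$ at $0$;
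\item[(ii)] $E_h:=E(V,T)\le\eps$;
\item[(iii)] $\Sigma$ is a $k$-dimensional $C^1$ submanifold, relatively closed in $B_{1-\eps}\setminus\Gamma$, its closure contains $\Gamma\cap B_{1-\eps}$, and the projection onto $T$ is injective on $\Sigma$;
\item[(iv)] $|T_x\Sigma-T|\le c\max\{E_h,\eta\}$ for all $x\in\Sigma$;
\item[(v)] $|T_x\Sigma-T_{x'}\Sigma|\le c\max\{E_h,\eta\}|x-x'|^\gamma$ for all $x,x'\in\Sigma$.
\end{itemize}
\end{theorem}

We need two more lemmas. The first identifies the limits in Lemma~\ref{reflection}. Its case (a) is used only at the initial scale, and its case (b) at all later ones.

\begin{lemma}[compactness]\label{compact}
Let $V_j\in\A(L,\eta_j)$ with $\eta_j\to0$. Assume one of the following.
\begin{itemize}
\item[(a)] $0\in\spt V_j$ and $\limsup\mu_{V_j}(B_1)\le\omega_k/2$. In this case put $\Theta=1$.
\item[(b)] $E(V_j,T)\to0$ for a $k$-plane $T\supset L$, and $m_L(V_j)\to\Theta\in(0,2)$.
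\end{itemize}
Then there is a half-plane $P$ along $L$, contained in $T$ in case \textup{(b)}, such that along a subsequence $\mu_{V_j}\to\Theta\,\Hk\res P$ in $B_1$, and $\spt V_j\to P$ locally in $B_1$ in the Hausdorff sense.
\end{lemma}

\begin{proof}
Let $V$ be a limit as in Lemma~\ref{reflection}. By Lemma~\ref{lower} the supports converge to $\spt V$.

In case (a), $0\in\spt V$ and $\mv(B_1)\le\omega_k/2$. By (I4), applied to $V+\sigma_\sharp V$, the varifold $V$ is supported in a $k$-plane $T$. If $L\not\subset T$, then $(T\cap B_1)\setminus L$ is connected, and (I3) gives $\mv(B_1)\ge\omega_k$, which is false.

So in both cases $V$ is supported in a $k$-plane $T\supset L$. By (I3) it has constant multiplicities $\theta_\pm\in\{0\}\cup[1,\infty)$ on the two halves of $T$. Their sum lies in $(0,1]$ in case (a) and equals $\Theta$ in case (b). Hence one of them is $0$ and the other is $\Theta$.
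\end{proof}

\begin{lemma}[height-excess decay]\label{decay}
There are $\lambda,\delta_1\in(0,\frac14)$, depending on $n,k,p,\alpha$, with the following property. Let $T\supset L$ be a $k$-plane, let $0<e\le\delta_1$, and suppose that
\[V\in\A(L,\delta_1e),\qquad E(V,T)\le e,\qquad|m_L(V)-1|\le\delta_1.\]
Then
\begin{itemize}
\item[(1)] $\mv(B_s(x))\le(1+\delta_0)\omega_ks^k$ whenever $|x|\le\lambda$ and $\lambda^2\le s\le\lambda$;
\item[(2)] there is a $k$-plane $T'\supset L$ with $|T'-T|\le Ce$ and $E(V_{0,\lambda},T')\le\lambda^\gamma e$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $c_1=c_1(n,k)$ so that every harmonic $v:T\cap B_{1/2}\to T^\perp$ with $\int|v|^2\le2$ satisfies
\begin{equation}\label{harmonic}
|Dv(0)|\le c_1,\qquad|v(x)-v(0)-Dv(0)x|\le c_1|x|^2\quad\text{for }|x|\le\tfrac14.
\end{equation}
Since $\gamma<1$, we can fix $\lambda\in(0,\frac14)$ with $c_1^2\omega_k\lambda^2<\lambda^{2\gamma}$. We prove (2) with $C=2c_1$.

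It suffices to consider $V_j$, $e_j$ satisfying the hypotheses with $\delta_1=1/j$, and to prove (1) and (2) for infinitely many $j$. After rotations, $L$ and $T$ do not depend on $j$. Write $\mu_j=\mu_{V_j}$. By Lemma~\ref{compact}(b) we may assume that $\mu_j\to\Hk\res P$ and $\spt V_j\to P$, where $P=L+[0,\infty)u\subset T$. The pairs $(x,s)$ in (1) form a compact set, so (1) holds for large $j$.

\smallskip\noindent\emph{Step 1: the blow-up.} Let $G=B_{1/2}\cap\{x\cdot u>0\}$ and $\Omega=G\cap T$. Given $\xi\in\Omega$, put $s=\xi\cdot u/4$ and choose $x_j\in\spt V_j$ with $x_j\to\xi$. For large $j$ the ball $B_s(x_j)$ misses $\{Z_j=0\}$, and (I5) applies to it, with $\mathbf e\le C_\xi e_j$ by Lemma~\ref{tilt}. Thus, in a fixed neighborhood of $\xi$, $\spt V_j$ is the graph of a function $f_j$ over $T$ with $\|Df_j\|_{C^{0,\gamma}}\le C_\xi e_j$. Since $E(V_j,T)\le e_j$, also $|f_j|\le C_\xi e_j$. These local graphs agree on overlaps. By the Arzel\`a--Ascoli theorem, a subsequence of $f_j/e_j$ converges in $C^1_{\rm loc}(\Omega)$ to some $v:\Omega\to T^\perp$.

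For $a\in T^\perp$, the tangent planes of the graph satisfy $Sa=\nabla(a\cdot f_j)+O(|a||Df_j|^2)$. So, uniformly on the part of $\spt V_j$ in any compact subset of $G$,
\begin{equation}\label{conv}
e_j^{-1}T^\perp x-v(Tx)\to0,\qquad e_j^{-1}Sa-\nabla(a\cdot v)(Tx)\to0.
\end{equation}
In particular $\int_\Omega|v|^2\le1$. Test \eqref{first} with $\psi a$, where $\psi\in C^1_c(G)$, and divide by $e_j$. Since $\|H_j\|_{L^p}\le e_j/j$, in the limit $\int_\Omega\nabla\psi\cdot\nabla(a\cdot v)=0$. Hence $v$ is harmonic.

\smallskip\noindent\emph{Step 2: boundary values.} For each $t\in(0,1)$, Lemma~\ref{hardy} applies for large $j$ and gives
\begin{equation}\label{strip}
\limsup_{j\to\infty}\ e_j^{-2}\int_{B_{1/2}\cap\{x\cdot u<t\}}|T^\perp x|^2\,d\mu_j\le Ct^2.
\end{equation}
Let $\Omega_t=\Omega\cap\{x\cdot u<t\}$. By \eqref{conv} and \eqref{strip}, $\int_{\Omega_t}|v|^2\le Ct^2$, and so $\int_{\Omega_t}|v|\le Ct^{3/2}$. If $\psi\in C^\infty_c(T\cap B_{1/2})$ is odd across $L$, then $|\psi|\le C_\psi t$ on $\Omega_t$. As $v$ is harmonic in $\Omega$,
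\[\Big|\int_\Omega v\,\Delta\psi\Big|=\Big|\int_\Omega v\,\Delta\big[(1-\chi(x\cdot u/t))\psi\big]\Big|\le\frac{C_\psi}t\int_{\Omega_t}|v|\longrightarrow0\qquad(t\to0).\]
Thus the odd extension of $v$ to $T\cap B_{1/2}$ is harmonic as a distribution, hence harmonic. It vanishes on $L$. By \eqref{harmonic} there is $a\in T^\perp$ with $|a|\le c_1$ and $|v(x)-(x\cdot u)a|\le c_1|x|^2$ on $\Omega\cap B_{1/4}$.

\smallskip\noindent\emph{Step 3: the new plane.} Let $T_j=L+\R(u+e_ja)$. Then $|T_j-T|\le2c_1e_j$ and
\[|T_j^\perp x|\le|T^\perp x-e_j(x\cdot u)a|.\]
We integrate over $B_\lambda$, using \eqref{conv} where $x\cdot u\ge t$. On the remaining part we use \eqref{strip}, and the fact that $|x\cdot u|\le t$ there on $\spt V_j$ for large $j$. The result is
\[\limsup_{j\to\infty}\ e_j^{-2}\int_{B_\lambda}|T_j^\perp x|^2\,d\mu_j\le c_1^2\omega_k\lambda^{k+4}+Ct^2.\]
Let $t\to0$ and divide by $\lambda^{k+2}$. By the choice of $\lambda$, (2) holds for large $j$.
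\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
From now on constants may also depend on $\eps$. We may assume $\eta>0$: the vector $u$ is determined by (i), so the case $\eta=0$ follows by letting $\eta\downarrow0$. Let $T_*$ minimize $E(V,\cdot)$ among the $k$-planes containing $Y$, and put
\[e=E(V,T_*)+\eta,\qquad U=B_{1-\eps/2},\qquad r_i=\lambda^i\eps/4\quad(i\ge0).\]

\smallskip\noindent\emph{Step 1: the initial scale.} We claim that, if $\delta$ is small enough, then $e$ is as small as we wish and
\begin{gather}
\mv(B_s(x))\le(1+\delta_0)\omega_ks^k\qquad(x\in U,\ s\in\{r_0,r_1\}),\label{start1}\\
|m_{T_b\Gamma}(V_{b,r_0})-1|\le\delta_1/2\qquad(b\in\Gamma\cap U).\label{start2}
\end{gather}
Otherwise there are counterexamples $(V_j,\Gamma_j)\in\B(1/j,\eta_j)$ with $\eta_j\le1/j$. By Lemmas~\ref{rescale} and~\ref{compact}(a), along a subsequence $\mu_{V_j}\to\Hk\res P$ for a half-plane $P$ along $Y$. The limit has mass $\omega_k/2$, so no mass is lost at $\partial B_1$. Hence the height-excess of $V_j$ with respect to the plane containing $P$ tends to $0$. Also \eqref{start1} holds for large $j$. So does \eqref{start2}, because $b_j\in\Gamma_j\cap U$ implies $Y^\perp b_j\to0$ and $T_{b_j}\Gamma_j\to Y$. This proves the claim.

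\smallskip\noindent\emph{Step 2: iteration.} Fix $b\in\Gamma\cap U$, not assumed to lie in $\spt V$. Put $L=T_b\Gamma$, $V_i=V_{b,r_i}$ and $\Pi^0=L+(T_*\cap Y^\perp)$. Then $|\Pi^0-T_*|+|T_*^\perp b|\le C\eta$. So for a large constant $C_1$ the numbers $e_i=C_1e\lambda^{i\gamma}$ satisfy $E(V_0,\Pi^0)\le e_0$ and $C_0\eta r_i^\gamma\le\delta_1e_i$. We take $e$ so small that $e_0\le\delta_1$, and construct $k$-planes $\Pi^i\supset L$ with
\begin{equation}\label{induction}
V_i\in\A(L,\delta_1e_i),\qquad E(V_i,\Pi^i)\le e_i,\qquad|m_L(V_i)-1|\le\delta_1.
\end{equation}
For $i=0$ this follows from Step 1 and Lemma~\ref{rescale}. Suppose that it holds for all indices up to $i$. Lemma~\ref{decay}(1) gives $\mv(B_{r_{i+1}}(b))\le2\omega_kr_{i+1}^k$, so Lemma~\ref{rescale} yields the first condition for $i+1$. Lemma~\ref{decay}(2) yields the second, with $|\Pi^{i+1}-\Pi^i|\le Ce_i$. By Lemma~\ref{drift},
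\begin{equation}\label{summable}
|m_L(V_{b,r})-m_L(V_l)|\le Ce_l\qquad(r_{l+1}\le r\le r_l)
\end{equation}
for all $l\le i$. Summing and using \eqref{start2}, we get $|m_L(V_{i+1})-1|\le\delta_1/2+Ce\le\delta_1$ for small $e$. This completes the induction.

The planes $\Pi^i$ converge to a $k$-plane $\Pi_b\supset T_b\Gamma$ with $|\Pi^i-\Pi_b|\le Ce_i$. In particular
\begin{equation}\label{planes}
|\Pi_b-T_*|\le Ce.
\end{equation}
Lemma~\ref{decay}(1), applied to each $V_i$, shows that
\begin{equation}\label{ratio}
\mv(B_s(x))\le(1+\delta_0)\omega_ks^k\qquad\text{if }0<s\le r_1\text{ and }|x-b|\le s.
\end{equation}
Finally, for every $r>0$,
\begin{equation}\label{campanato}
\int_{U\cap B_r(b)}\Big(|S-\Pi_b|^2+r^{-2}|\Pi_b^\perp(x-b)|^2\Big)\dmv\le Ce^2r^{k+2\gamma}.
\end{equation}
For $2r\le r_0$ this follows from \eqref{induction} and Lemma~\ref{tilt} for $V_i$ and $\Pi^i$, where $r_{i+1}<2r\le r_i$. For $2r>r_0$ it follows from \eqref{planes} and Lemma~\ref{tilt} for $V$ and $T_*$.

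\smallskip\noindent\emph{Step 3: proof of \textup{(i)} and \textup{(ii)}.} Let $T$ be the plane $\Pi_b$ for $b=0$. By \eqref{planes}, $E_h\le Ce$, which gives (ii). By the choice of $T_*$ we have $e\le2\max\{E_h,\eta\}$. It is therefore enough to prove (iv) and (v) with $e$ in place of the maximum.

Let $r\to0$. By \eqref{ratio} and Lemma~\ref{rescale}, $V_{0,r}\in\A(Y,C_0\eta r^\gamma)$. By \eqref{campanato}, $E(V_{0,r},T)\to0$. By \eqref{summable}, $m_Y(V_{0,r})$ tends to some $\Theta$ with $|\Theta-1|\le\delta_1$. So by Lemma~\ref{compact}(b) every subsequential limit of $V_{0,r}$ is one of the two halves $Y\pm[0,\infty)u$ of $T$, with multiplicity $\Theta$. The function $r\mapsto\int\phi_Y(x)\,x\cdot u\,d\mu_{V_{0,r}}$ is continuous, and the two halves give it two different limit values. By the intermediate value theorem only one of them occurs. Since the supports converge too, (i) holds for one choice of the sign of $u$.

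\smallskip\noindent\emph{Step 4: interior points.} For $x\in\Sigma$ put $s=\min\{\dist(x,\Gamma),r_1\}$. If $s<r_1$, let $b$ be any point of $\Gamma$ nearest to $x$; otherwise let $b=0$. In both cases $b\in U$, $|x-b|\le Cs$ and $B_s(x)\subset U\setminus\Gamma$. By \eqref{ratio} or \eqref{start1}, together with \eqref{campanato}, we can apply (I5) in $B_s(x)$ with the plane $\Pi_b$ and with $\mathbf e\le Ces^\gamma$. Hence $\Sigma$ is a $C^1$ submanifold and
\begin{equation}\label{point}
|T_x\Sigma-\Pi_b|\le Ces^\gamma.
\end{equation}
With \eqref{planes} this proves (iv). Clearly $\Sigma$ is relatively closed in $B_{1-\eps}\setminus\Gamma$. By the last condition in \eqref{induction}, $\Gamma\cap U\subset\spt V$. Since $\mv(\Gamma)=0$, the closure of $\Sigma$ contains $\Gamma\cap B_{1-\eps}$.

\smallskip\noindent\emph{Step 5: pairs of points.} Let $x,x'\in\Sigma$ with $r=|x-x'|>0$. Let $s,b$ and $s',b'$ be associated with them as in Step 4, and assume $s'\le s$. We claim that
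\begin{equation}\label{pair}
|T_x\Sigma-T_{x'}\Sigma|\le Cer^\gamma,\qquad|\Pi_b^\perp(x-x')|\le(\tfrac14+Ce)r.
\end{equation}
If $r<\beta s$, both points lie on the graph given by (I5) in Step 4, and \eqref{pair} follows from the estimates for that graph.

If $r\ge\beta s$, put $\rho=\eps r/8$. The balls $B_\rho(x)$ and $B_\rho(x')$ lie in $U\cap B_{Cr}(b)\cap B_{Cr}(b')$, and by Lemma~\ref{lower} each has measure at least $r^k/C$. Averaging \eqref{campanato} for $b$ and for $b'$ over $B_\rho(x)$, we find $|\Pi_b-\Pi_{b'}|\le Cer^\gamma$. With \eqref{point} this gives the first inequality. Again by \eqref{campanato}, each of the two balls contains a point $y$ with $|\Pi_b^\perp(y-b)|\le Cer$. Hence $|\Pi_b^\perp(x-x')|\le2\rho+Cer$, which gives the second.

The first inequality in \eqref{pair} is (v). The second, with \eqref{planes}, shows that $|T^\perp(x-x')|<|x-x'|$ when $e$ is small. Thus $Tx\ne Tx'$, and the proof of (iii) is complete.
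\end{proof}

\end{document}
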